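\documentclass[11pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\app}[1]{\langle #1\rangle}

\title{Fair Division with Matroid-Rank Valuations: Strategyproofness, Efficiency, and EF1 Force Nash Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods among agents with matroid-rank valuations, for which a version of the maximum Nash welfare (MNW) rule is known to be strategyproof, Pareto-optimal, and envy-free up to one good (EF1).
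We prove a converse for any number of agents.
Every rule that has these three properties and ignores goods that nobody values gives each agent her MNW utility, up to an additive constant that depends only on the number of agents.
Neither neutrality nor any form of non-bossiness is assumed.
For two agents the characterization is exact, except when the maximum total utility is at most three.
The constant cannot be removed, and the theorem fails for rules defined only on binary additive valuations.
We also show that a two-agent characterization of Brandl, Suksompong, and Teh does not extend to three agents.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A rule for dividing indivisible goods should be fair, efficient, and immune to manipulation.
The standard formal versions of these demands are \emph{envy-freeness up to one good (EF1)}, \emph{Pareto-optimality (PO)}, and \emph{strategyproofness}.
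Under additive valuations, the \emph{maximum Nash welfare (MNW)} rule meets the first two \citep{CKM19}, but no rule meets all three \citep{ABCM17}.

The picture changes when marginal values are $0$ or $1$.
With suitable tie-breaking, MNW has all three properties for binary additive valuations \citep{HPPS20} and, more generally, for \emph{matroid-rank valuations}, that is, submodular valuations with binary marginals \citep{BEF21}.
The larger class lets an agent say, for instance, that she can work any three of ten shifts.
In both classes, MNW coincides with leximin \citep{BCIZ21}.
These results raise the question of whether there is any other way to be fair, efficient, and strategyproof.

MNW has been singled out among \emph{welfarist} rules \citep{YS23,CST26}.
The first characterization among all rules is due to \citet{BST26}.
For binary additive valuations, they combine EF1, strategyproofness, and an efficiency requirement with two further axioms.
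\emph{Neutrality} makes the labels of the goods irrelevant.
\emph{Invariance under disapproving unassigned goods (IDU)} keeps the allocation fixed when an agent stops valuing a good that she does not receive.
For two agents, they show that resource-monotonicity and non-redundancy can replace IDU, and they leave the case of more agents open.

Axioms of these two kinds are common.
Characterizations of strategyproof rules for many agents typically assume neutrality and \emph{non-bossiness}, which forbids an agent to change the bundles of others without changing her own \citep{Sve99,Pap00,BM24}.
The characterization of \citet{ABCM17} avoids both, but concerns two agents.
Such axioms allow a proof to simplify one report at a time while keeping control of the outcome.
Without them, any change in one report may rearrange the bundles of everybody else.
In the binary additive domain, the three main properties really are insufficient.

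\begin{example}
\label{ex:parity}
Allocate the goods with odd index by MNW, breaking ties in the order $1,\dots,n$, and separately the goods with even index, breaking ties in the reverse order.
For binary additive valuations, this rule inherits PO, strategyproofness, and resource-monotonicity from its two parts.
It is EF1, because an agent has no envy toward another in the part where she has priority.
If agent~$1$ approves $2t$ odd and $2t$ even goods, and agent~$2$ approves only those odd goods, then the rule yields utilities $(3t,t)$, whereas MNW yields $(2t,2t)$.
\end{example}

We show that once agents may report matroid-rank valuations, no such rule exists.

\subsection{Our Contributions}

In Section~\ref{sec:main}, we prove that for any number $n$ of agents, every strategyproof, PO, and EF1 rule that ignores unvalued goods gives each agent her MNW utility up to an additive constant $c(n)$.
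The constant does not depend on the rule, the valuations, or the number of goods.
Thus the mechanism of \citet{BEF21} is, up to a bounded number of goods per agent, the only one with its three main properties.
Since PO and resource-monotonicity imply that unvalued goods are ignored, this also gives an approximate many-agent counterpart of the two-agent theorem of \citet{BST26}, without neutrality.
We show that $c(n)$ cannot be zero.

In Section~\ref{sec:two}, we give an exact result for two agents.
Strategyproofness, PO, and EF1 imply MNW whenever the maximum total utility is at least four, and they always do if EF1 is strengthened to EFX.
We also answer the open question of \citet{BST26} in the negative: for three agents with binary additive valuations, their six axioms do not imply MNW.

The closest earlier work on our domain is by \citet{BV22}.
They characterize strategyproofness through local conditions on bundle sizes, and rule out maximin share fairness under PO and a neutrality assumption.
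To our knowledge, no uniqueness theorem for this domain has appeared before.

\section{Preliminaries}
\label{sec:prelims}

Let $N=\{1,\dots,n\}$ be the set of agents and $G$ a finite set of goods.
We write $S+g$ and $S-g$ for adding and removing a good, and $x(P)=\sum_{i\in P}x_i$ for a vector $x$.
Each agent $i$ has a \emph{valuation} $v_i$, which is the rank function of a matroid on $G$.

For such a function $v$, a set $S$ is \emph{independent} if $v(S)=|S|$, and $S$ \emph{spans} $g$ if $v(S+g)=v(S)$.
The \emph{support} of $v$ consists of the goods that it \emph{values}, those with $v(\{g\})=1$.
A good $g$ is a \emph{coloop} if $v(S+g)=v(S)+1$ for all $S\not\ni g$.
For $Z\subseteq G$, define the valuations
\[
\app{Z}(S)=|S\cap Z| \qquad\text{and}\qquad \app{Z}_q(S)=\min\{q,|S\cap Z|\}.
\]
The valuations $\app{Z}$ are the \emph{binary additive} ones.
We call $\app{x,g}_1:=\app{\{x,g\}}_1$ a \emph{pair}.
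A sum of valuations with disjoint supports is a valuation, and all sums below are of this kind.

An \emph{allocation} $A=(A_1,\dots,A_n)$ consists of disjoint bundles, which need not cover $G$.
Its \emph{utilities} are $u_i=v_i(A_i)$, and its \emph{total} is $u(N)$.
A \emph{rule} maps each set of goods and each profile of valuations to an allocation.

\begin{definition}[Fairness and efficiency]
An allocation is \emph{EF1} if for all $i,j$ with $A_j\ne\emptyset$, we have $v_i(A_i)\ge v_i(A_j-g)$ for some $g\in A_j$.
It is \emph{EFX} if this holds for every $g\in A_j$.
It is \emph{PO} if no allocation raises some utility without lowering another.
A rule has one of these properties if its output always does.
\end{definition}

\begin{definition}[Strategyproofness]
A rule is \emph{strategyproof} if no agent can obtain a bundle of higher true value by changing her own report.
\end{definition}

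\begin{definition}[Independence of unvalued goods]
A rule is \emph{independent of unvalued goods (IUG)} if adding a good that no agent values leaves all utilities unchanged.
\end{definition}

A rule is \emph{resource-monotone} if adding a good never lowers a utility.
Every PO and resource-monotone rule is IUG, since an unvalued good does not enlarge the set of utility vectors.

\begin{definition}[Maximum Nash welfare]
An \emph{MNW allocation} maximizes the number of positive utilities and, subject to that, their product.
\end{definition}

The \emph{prioritized egalitarian (PE)} rule returns an MNW allocation with independent bundles whose utility vector is lexicographically largest for a fixed order of the agents.
It is strategyproof, PO, and EFX \citep{BEF21}, and it is clearly IUG.

Replacing each bundle by a maximal independent subset preserves utilities, EF1, and strategyproofness.
We therefore assume that all bundles are independent, so that $u_i=|A_i|$.

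For $P\subseteq N$ and $S\subseteq G$, let $r_P(S)$ be the largest total that the agents in $P$ can obtain from $S$.
A set $E$ is \emph{dispensable} for $P$ if $r_P(G\setminus E)=r_P(G)$.
We use four facts.
The first two follow from the matroid union theorem $r_P(S)=\min_{T\subseteq S}\bigl(|S\setminus T|+\sum_{i\in P}v_i(T)\bigr)$, applied also to truncations of the $v_i$, and from basic polymatroid theory \citep[Chapters 42 and 44]{Sch03}.
\begin{enumerate}[(F1)]
\item $r_P$ is a matroid rank function. Its independent sets are those that can be split into independent bundles for the agents in $P$.
\item The function $P\mapsto r_P(G)$ is submodular, and the utility vectors are the nonnegative integer vectors $x$ with $x(P)\le r_P(G)$ for all $P$.
Hence an allocation is PO exactly when it is \emph{maximum}, that is, has total $r_N(G)$.
If a maximum allocation has $x(P)<r_P(G)$, then one unit of utility can be moved from some agent outside $P$ to some agent in $P$.
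\item If $k\in P$ reports $\app{B}$, then $r_P(G)=|B|+r_{P-k}(G\setminus B)$.
\item If $E$ is dispensable for $P$, then it is dispensable for every $Q\subseteq P$.
\end{enumerate}
For (F3), giving all of $B$ to $k$ never lowers the total.
For (F4), a good of $E$ not spanned by $G\setminus E$ in $r_Q$ could be added to the $Q$-part of any allocation of $G\setminus E$.

Parts (a) and (b) of the next lemma are familiar \citep{BEF21,BV22}.
Part (c) needs the larger domain.

\begin{lemma}
\label{lem:moves}
Consider a strategyproof and PO rule, and fix the reports of all agents except $i$.
Suppose that $i$ receives $A_i$ when she reports $v_i$.
\begin{enumerate}[(a)]
\item If $B\subseteq A_i$ is independent in $v_i'$, then reporting $v_i'$ gives her at least $|B|$ goods.
\item If $v_i'(S)\le v_i(S)+q$ for all $S$, then reporting $v_i'$ gives her at most $|A_i|+q$ goods.
\item Let $v_i=\app{B}$, $A_i=B$, $z\in B$, and $g\notin B$.
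If reporting $\app{B-z+g}$ raises the maximum total, then this report gives her $B-z+g$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed, type $v_i'$ would gain by reporting $v_i$.
If (b) failed, type $v_i$ would gain by reporting $v_i'$.
For (c), let $i$ report $\app{B-z}+\app{z,g}_1$.
By (a), she receives $B$ or $B-z+g$.
No allocation that gives her $B$ is maximum, so she receives $B-z+g$.
Now apply (a) again.
\end{proof}

\section{Main Characterization}
\label{sec:main}

Our main result is the following.

\begin{theorem}
\label{thm:main}
For every $n$, there is a constant $c(n)$ with the following property.
Suppose that a rule for $n$ agents with matroid-rank valuations is strategyproof, PO, EF1, and IUG.
Then in every instance, its allocation $A$ and any MNW allocation $A^*$ satisfy
\[
|v_i(A_i)-v_i(A_i^*)|\le c(n)\qquad\text{for all } i\in N.
\]
\end{theorem}

We outline the proof.
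An agent who receives far too little can weaken her report and will still receive too little.
An agent who receives far too much can change her report and keep what she has.
We let only such agents move, since a move by anyone else might make the discrepancy vanish.
Each move may shift the discrepancy to other agents, so we design the moves to make permanent progress.
An agent who receives too little reduces her demand until MNW would meet it in full.
An agent who receives too much is, in four steps, left competing with a single other agent, for a block of goods that nobody else needs.
Once every agent has been treated in one of these ways, there is nowhere left for the discrepancy to go.

\subsection{A Conflict between Two Agents}

We begin with a conflict in which the other agents have no stake.

\begin{lemma}
\label{lem:duel}
Consider a strategyproof, PO, and EF1 rule.
Suppose that agent $a$ reports $\app{B}$, agent $b$ reports $\app{C}$, and $Z=B\cup C$ is dispensable for $N\setminus\{a,b\}$.
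If $B\cap C\neq\emptyset$ and $a$ receives $B$, then $|B|\le |C\setminus B|+1$ when $C\not\subseteq B$, and $|B|\le 3$ when $C\subseteq B$.
\end{lemma}

\begin{proof}
We change only the reports of $a$ and $b$, and keep their supports within $Z$.
As $Z$ is dispensable for the others, PO gives $a$ and $b$ the largest total that they can reach together.

Let $t=|C\setminus B|\ge1$, and suppose that $|B|\ge t+2$.
For $B'\subseteq Z$ with $|B'|=|B|$ and $y\in B'$, call $(B',y)$ \emph{winning} if $a$ receives $B'$ when she reports $\app{B'}$ and $b$ reports $\app{(Z\setminus B')+y}$.
By Lemma~\ref{lem:moves}(b) and PO, $(B,y)$ is winning for $y\in B\cap C$.

Let $(B',y)$ be winning and $K=Z\setminus B'$.
We observe that $a$ still receives $B'$ if $b$ reports any valuation of rank $t+1$ in which $y$ is a coloop and $K+y$ is independent.
Indeed, the two agents receive all of $Z$, so $b$ receives $K$.
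A further good would have to be $y$, and then $b$ would also receive $K+y$ by reporting $\app{K+y}$.
The observation has two consequences.

\emph{Claim 1: If $(B',y)$ is winning and $a$ reports $\app{Z}$, then $b$ never receives a bundle of more than $t$ goods that contains $y$.}
Let $b$ report $\app{\{y\}}+\app{Z-y}_t$.
Agent $a$ receives $B'$ by reporting $\app{B'}$, so she receives at least $|B'|$ goods by reporting $\app{Z}$.
This leaves at most $t$ goods for $b$.
The claim follows from Lemma~\ref{lem:moves}(a).

\emph{Claim 2: If $(B,y)$ is winning and $g\in B-y$, then $(B',g)$ is winning for some $B'$.}
Let $K=Z\setminus B$ and $x\in K$, and consider the following moves.
\begin{itemize}
\item Agent $b$ reports $\app{K-x+y}+\app{x,g}_1$. By the observation, $a$ receives $B$.
\item Agent $a$ reports $\app{B-y}+\app{y,x}_1$. She receives $|B|$ goods, so $b$ receives at most $t$.
\item Agent $b$ reports $\app{K-x+y+g}$. She still receives at most $t$ goods. The two agents can still use all of $Z$, and only $a$ values $x$, so $a$ receives $B'=B-y+x$.
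\end{itemize}
Agent $a$ then also receives $B'$ by reporting $\app{B'}$.
Since $Z\setminus B'=K-x+y$, this proves the claim.

Now let both agents report $\app{Z}$.
By EF1, $b$ receives at least $(|Z|-1)/2>t$ goods, so she receives a good of $B$.
This contradicts the two claims.

Finally, let $C\subseteq B$ and $|B|\ge4$.
Choose $y\in C$ and $z\in B-y$.
If $b$ reports $\app{\{y\}}$, then $a$ still receives $B$.
If $a$ next reports $\app{B-z}$, she receives $B-z$ and $b$ receives nothing.
If $b$ then reports $\app{\{y,z\}}$, she receives at most one good, so $a$ receives $B-z$.
This contradicts the case $t=1$.
\end{proof}

\subsection{Configurations}

Suppose that Theorem~\ref{thm:main} fails for some $n$.
Then there is a sequence of rules, instances, and MNW allocations along which the discrepancy tends to infinity.
All objects in the rest of the proof depend on the index of this sequence, which we suppress.
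We make boundedly many case distinctions and pass to a subsequence at each.
Thus every quantity that we examine is bounded or tends to $\pm\infty$, and every choice of agents is constant.
We write $\alpha\lesssim\beta$ if $\alpha-\beta$ is bounded above, $\alpha\approx\beta$ if it is bounded, and $\alpha\ll\beta$ if it tends to $-\infty$.
A quantity is \emph{large} if it tends to $+\infty$.

A good is \emph{fresh} if no report has valued it so far.
The proof has at most $4n$ rounds, and each needs a number of fresh goods at most proportional to the number of goods already used.
We add enough unvalued goods at the outset.
This is our only use of IUG, and $G$ is fixed from now on.

\begin{definition}[Configuration]
A \emph{configuration} is a profile together with a set $H$ of \emph{core agents}.
Each agent $k\notin H$ is a \emph{satellite}.
She has a \emph{host} $h(k)\in H$, a positive integer $q_k$, a \emph{block} of goods $\Phi_k$, and two sets of goods $X_k$ and $Y_k$.
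All these sets are disjoint, and the following hold.
\begin{enumerate}[(C1)]
\item Each $i\in H$ reports $v_i=c_i+\sum_{k:h(k)=i}s_k$, where $s_k$ is supported in $\Phi_k\cup X_k$.
We call $c_i$ her \emph{core valuation}.
\item $v_k$ is supported in $\Phi_k\cup X_k\cup Y_k$.
The goods of $\Phi_k$ are coloops of $v_k$, and those of $Y_k$ are coloops of $c_{h(k)}$.
No agent other than $k$ and $h(k)$ values a good of $X_k\cup Y_k$, and no core valuation values a good of $X_k$.
\item The union $\Phi$ of the blocks is dispensable for the core valuations.
\item Let $b_i=\sum_{k:h(k)=i}q_k$ and $\ell_i=c_i(G)+b_i$.
Then $|\Phi_k|=\ell_{h(k)}+q_k$.
Either $s_k$ has rank $q_k$, in which case $k$ is \emph{pending}, or $v_k=s_k=\app{\Phi_k}$, in which case $k$ is \emph{attached}.
\end{enumerate}
\end{definition}

A \emph{core allocation} allocates goods of $G\setminus\Phi$ to $H$, with bundles independent in the core valuations.
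The \emph{level} of $i$ in it is her bundle size plus $b_i$, which is at most $\ell_i$.
For $P\subseteq H$, let $\rho(P)$ be the largest sum of levels of $P$.
By (C3) and (F4), allowing the goods of $\Phi$ would not change $\rho$.

Let $m_k$ be the largest total that $v_k$ and $s_k$ can obtain from $\Phi_k\cup X_k$.

\begin{lemma}
\label{lem:split}
The maximum total of a configuration is $\rho(H)-b(H)+\sum_k m_k$.
In the allocation $A$ returned by the rule, $k$ and $h(k)$ hold $m_k$ goods of $\Phi_k\cup X_k$, including all of $\Phi_k$.
Removing these goods, and handing $A_k\cap Y_k$ to $h(k)$ for each $k$, yields a maximum core allocation $A^\circ$.
\end{lemma}

\begin{proof}
Take any allocation.
The goods of $\Phi_k\cup X_k$ held by $k$, together with those held by $h(k)$ under $s_k$, number at most $m_k$.
Every other allocated good is held under a core valuation or is a good of some $Y_k$ held by $k$.
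The latter are coloops for the host, so all these goods can be held under the core valuations.
They therefore number at most $\rho(H)-b(H)$.
By (C2) and (C3), all these bounds can be attained at once, so $A$ attains each of them.
An allocation attaining $m_k$ omits no good of $\Phi_k$, since these are coloops of $v_k$.
\end{proof}

We write $u_i=|A_i|$ for the actual utilities and $x_i$ for the levels in $A^\circ$.
If a core agent $i$ is not a host, then $A_i^\circ=A_i$ and $x_i=u_i$.
A host can fall short of $\ell_i$ in the core, or by losing goods to a pending satellite.
To measure this, define the \emph{leak} of a pending satellite $k$ and the \emph{shortfall} of $i\in H$ by
\[
\lambda_k=|A_k\cap Y_k|+q_k-|A_{h(k)}\cap(\Phi_k\cup X_k)|\ge0,
\qquad
\sigma_i=\ell_i-x_i+\sum_{\substack{k\text{ pending}\\ h(k)=i}}\lambda_k\ge 0 .
\]
The next lemma says that a host shares her shortfall equally with her attached satellites.

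\begin{lemma}
\label{lem:host}
Let $i\in H$ have $p$ attached satellites, and let $e_i=\ell_i-u_i$.
Then $\sigma_i\approx(p+1)e_i$.
Moreover, each of these satellites $k$ satisfies $|A_i\cap\Phi_k|-q_k\approx e_i$.
\end{lemma}

\begin{proof}
Let $t_k=|A_i\cap\Phi_k|$.
Counting the goods of $A_i$ gives
\begin{equation}
\label{eq:short}
\sigma_i=e_i+\sum_k(t_k-q_k),
\end{equation}
where the sum is over the attached satellites of $i$.
Fix one of them, $k$.
We have $u_k=\ell_i+q_k-t_k$.
Agent $i$ values all of $A_k$, so EF1 gives $t_k-q_k\ge e_i-1$.

We claim that $u_i\le u_k+3$ if $t_k\ge1$.
Let $r=r_{N\setminus\{i,k\}}$.
By the proof of Lemma~\ref{lem:split}, deleting $k$ and $s_k$ lowers the maximum total by $m_k=|\Phi_k|$.
Removing $\Phi_k$ from $A$ attains this lower total.
Hence $G\setminus(A_i\cup\Phi_k)$ spans $\Phi_k$ in $r$.

Let $i$ report $\app{B}$ with $B=A_i$, and put $Z=B\cup\Phi_k$.
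She receives $B$, and the maximum total is $|Z|+r(G\setminus Z)$.
While some $z\in B\setminus\Phi_k$ is not spanned by $G\setminus Z$, replace $z$ in $B$ by a fresh good.
This raises the maximum total, so $i$ continues to receive $B$ by Lemma~\ref{lem:moves}(c).
At the end, $Z$ is dispensable for $N\setminus\{i,k\}$.
Lemma~\ref{lem:duel} with $C=\Phi_k$ now gives $u_i=|B|\le|\Phi_k\setminus B|+3=u_k+3$.

It follows that $t_k-q_k\le\max\{e_i+3,0\}$.
If $e_i<-3$, then \eqref{eq:short} would give $\sigma_i<0$.
Hence $e_i-1\le t_k-q_k\le e_i+3$, and \eqref{eq:short} completes the proof.
\end{proof}

A \emph{spare pair} of $i\in H$ is a summand $\app{x,g}_1$ of $c_i$ whose two goods no other agent values.

\begin{lemma}
\label{lem:stay}
Let $j$ be a core agent who is not a host, and let $A^*$ be a maximum core allocation.
Let $W$ consist of fresh goods and of the goods of some spare pairs of other agents.
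If $j$ switches to any valuation supported in $A_j^*\cup W$, the result is a configuration.
\end{lemma}

\begin{proof}
Only (C3) needs an argument.
Let $r$ be the rank function from (F1) for the other core valuations.
Since $A^*$ is maximum and (C3) holds, $G\setminus(\Phi\cup A_j^*)$ spans $\Phi$ in $r$.
The matroid of $r$ is the direct sum of its restrictions to $W$ and to $G\setminus W$.
So $G\setminus(\Phi\cup A_j^*\cup W)$ also spans $\Phi$.
Whatever bundle $j$ takes, the others have no need for $\Phi$.
\end{proof}

\subsection{Balanced Allocations}

Our benchmark is an approximate version of the lexicographically optimal base of \citet{Fuj80}.
A \emph{lower set} of a vector $y$ is a set of the form $\{j\in H: y_j\lesssim\tau\}$.
A maximum core allocation with levels $y$ is \emph{balanced} if $y(P)\approx\rho(P)$ for every lower set $P$ of $y$.

By (F2), a maximum core allocation minimizing the sum of squared levels is balanced.
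For the same reason, every MNW allocation is balanced when $H=N$.
A balanced allocation remains balanced if valuations are lowered in a way that keeps its bundles independent.

\begin{lemma}
\label{lem:mono}
Let $A^*$ be balanced with levels $u^*$, and let $k\in H$.
Let $\rho^\circ$ be either $\rho$ or, for a non-host $k$, the function obtained by replacing $c_k$ with $\app{B}$ for some $B\subseteq A_k^*$.
Suppose that a new core profile has $\rho'(P)=\rho^\circ(P)+d$ for $P\ni k$ and $\rho'(P)=\rho^\circ(P)$ otherwise, where $d\ge0$.
Then its balanced levels $u'$ satisfy $u_j'\gtrsim u_j^*$ for $j\ne k$, and $u_k'\gtrsim\min\{u_k^*,\rho'(\{k\})\}$.
\end{lemma}

\begin{proof}
Let $y$ be the vector of claimed lower bounds, and suppose that $u_j'\ll y_j$ for some $j$.
Put $P=\{l:u_l^*\lesssim u_j'\}$, $Q=\{l:u_l'\lesssim u_j'\}$, and $D=Q\setminus P$.
Then $j\in D$, and $u_l'\lesssim y_l$ for all $l\in D$.
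Hence $u'(D)\ll y(D)$.
On the other hand, $Q$ is a lower set of $u'$ and $\rho'$ is submodular, so
\[
u'(D)=u'(Q)-u'(P\cap Q)\gtrsim\rho'(Q)-\rho'(P\cap Q)\ge\rho'(P\cup D)-\rho'(P).
\]
We obtain a contradiction by showing that the last expression is $\gtrsim y(D)$.
It suffices that $P$ can attain $\rho^\circ(P)$, up to a bounded amount, from the set $S=\bigcup_{l\in P}A_l^*$.
The agents in $D$ can then keep their bundles in $A^*$, or $B$ in the case of $k$.

As $P$ is a lower set of $u^*$, this is immediate unless $k\in P$ and $c_k$ was replaced by $\app{B}$.
In that case, let $r$ be the rank function for the core valuations of $P-k$.
From $u^*(P)\approx\rho(P)$ we get $r(G\setminus A_k^*)\approx r(S\setminus A_k^*)$.
Adding $A_k^*\setminus B$ to both sets gives $r(G\setminus B)\approx r(S\setminus B)$ by submodularity.
Now apply (F3).
\end{proof}

Taking $\rho'=\rho$ shows that balanced levels are unique up to $\approx$.
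We denote them by $u^*$.
A core agent $i$ has a \emph{deficit} if $u_i\ll u_i^*$, and a \emph{surplus} if $x_i\gg u_i^*$.

\begin{lemma}
\label{lem:last}
If some core agent has a surplus, then there are an agent $k$ with a surplus and a balanced allocation $A^*$ with $A_k^*\subseteq A_k^\circ$.
\end{lemma}

\begin{proof}
Start from $A^\circ$, and let $R$ be the set of agents whose current level exceeds $u^*$.
While $R\ne\emptyset$, the sum of levels of $H\setminus R$ is below $u^*(H\setminus R)$.
Truncate the core valuation of each $l\in H\setminus R$ at rank $u_l^*-b_l$.
By (F1), these agents can absorb one more good of $G\setminus\Phi$, after redistributing their goods among themselves.
Since the allocation is maximum, this good belongs to an agent in $R$, who gives it up.

No agent ever enters $R$, and an agent in $R$ only loses goods.
Among the agents who initially had a surplus, let $k$ be the last to leave $R$.
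At that moment, all levels are $\approx u^*$, so the current allocation is the required $A^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Call a configuration \emph{regular} if some core agent has a deficit, every host is sated, and every agent has one of the following labels.
The first three are for core agents and the last three for satellites.
\begin{itemize}
\item \emph{Open} (weight $4$): no condition.
\item \emph{Sated} (weight $0$): $u_i^*\approx\ell_i$, and $i$ has a large number of spare pairs.
\item \emph{Tied} (weight $3$): for some sated $i$, there is a set $D_k$ of coloops of $c_i$, valued by nobody except $i$ and $k$, such that $v_k(G\setminus D_k)\lesssim u_k^*$ and $\ell_i\lesssim u_k^*$.
\item \emph{Stage 1} (weight $2$): $v_k=\app{\Phi_k\cup Y_k}$ and $s_k=\app{\Phi_k\cup X_k}_{q_k}$, with $|X_k|=q_k$.
\item \emph{Stage 2} (weight $1$): $s_k=\app{\Phi_k}_{q_k}$, and $v_k$ is the sum of $\app{\Phi_k}$ and some pairs, each with one good in $Y_k$ and one in $X_k$.
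\item \emph{Attached} (weight $0$): $v_k=s_k=\app{\Phi_k}$.
\end{itemize}
Our initial profile, with $H=N$ and all agents open, is regular: its utilities have the same sum as $u^*$ and are not $\approx u^*$.
We show that every regular configuration leads to a regular configuration of smaller total weight.
As the initial weight is $4n$, this is a contradiction.

We first check that one of the five steps below applies.
If an open or tied agent has a deficit, use Step~1.
Otherwise a sated agent $i$ has a deficit, so $\sigma_i$ is large by Lemma~\ref{lem:host}.
If some leak is large, use Step~4 or~5.
Otherwise $x_i\ll u_i^*$, and since $x(H)=u^*(H)$, some agent has a surplus.
Take $k$ and $A^*$ from Lemma~\ref{lem:last}.
Agent $k$ is not sated, because $x_k\le\ell_k$.
Use Step~2 if she is open and Step~3 if she is tied.

Each step will have the following features, which keep the labels of the other agents valid.
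Their balanced levels do not decrease by more than a bounded amount.
A sated agent keeps her value of $\ell_i$ and at least half of her spare pairs.
For every other tied agent $k$, the goods of $D_k$ remain coloops and nobody new values them.

\paragraph{Step 1: An open or tied agent $i$ has a deficit.}
Let $A^*$ be balanced, let $q=\lfloor(|A_i^*|-u_i)/2\rfloor$, and choose $B\subseteq A_i^*$ of size $|A_i^*|-q$.
Agent $i$ reports the sum of $\app{B}$ and $q$ pairs of fresh goods.
This is a configuration by Lemma~\ref{lem:stay}.
By Lemma~\ref{lem:mono}, no balanced level decreases by a large amount, and $i$ is now sated.
Her utility rises by at most $q$ by Lemma~\ref{lem:moves}(b), so she still has a deficit.

\paragraph{Step 2: An open agent $k$ has a surplus, and $A_k^*\subseteq A_k$.}
Choose a large $q\le(u_k-|A_k^*|)/(2n)$ such that every sated agent has at least $2q$ spare pairs.
For each sated $j$, select spare pairs $\app{x_{j,t},g_{j,t}}_1$ for $t=1,\dots,q$.
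All reports of $k$ in this step yield configurations by Lemma~\ref{lem:stay}.

Agent $k$ first reports $\app{B}$ with $B=A_k$.
She then replaces goods of $A_k\setminus A_k^*$ in $B$ by the goods $g_{j,t}$, one at a time, until she has all of the latter.
Deleting goods of $A_k\setminus A_k^*$ from her report leaves $A^*$ balanced.
Adding $g_{j,t}$ raises $\rho(P)$ by exactly one for every $P\ni k$, since $j$ can use $x_{j,t}$.
By Lemmas~\ref{lem:split} and~\ref{lem:moves}(c), she continues to receive $B$.

Let $A'$ be balanced for the resulting profile.
By Lemma~\ref{lem:mono}, the other agents' levels in $A'$ are $\gtrsim u^*$.
Hence $|A_k'|\lesssim|A_k^*|+(n-1)q$, and we can choose distinct goods $y_1,\dots,y_q\in B\setminus A_k'$.
Since $A'$ is maximum, it gives every $g_{j,t}$ to $k$ and every $x_{j,t}$ to $j$.
Let $J$ be the set of sated $j$ with $\ell_j\lesssim|A_k'|$.
Agent $k$ now reports
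\[
v_k'=\app{A_k'}+\sum_{t=1}^q\bigl\langle\{y_t\}\cup\{x_{j,t}:j\in J\}\bigr\rangle_1 .
\]
By Lemma~\ref{lem:moves}(a), she receives $|A_k'|+q$ goods.

We claim that $A'$ is still balanced.
Nothing changes for lower sets that omit $k$.
A lower set $P$ that contains $k$ also contains $J$.
Suppose that an allocation for $P$ gives $x_{j,t}$ to $k$.
Giving $x_{j,t}$ to $j$ and $g_{j,t}$ to $k$ instead does not lower its total.
After all such changes, the bundle of $k$ lies in $B$.
So $\rho(P)$ has not increased, which proves the claim.

Thus $k$ has a surplus.
Let $P$ be the lower set $\{j:u_j^*\lesssim u_k^*\}$, where $u^*$ now denotes the levels of $A'$.
Since $x(P)\le\rho(P)\approx u^*(P)$, some $i\in P$ has $x_i\ll u_i^*$.
If $i$ is open or tied, she has a deficit, and we finish with Step~1.

Otherwise $i\in J$, and $i$ has a deficit by Lemma~\ref{lem:host}.
She replaces each pair $\app{x_{i,t},g_{i,t}}_1$ by $\app{\{g_{i,t}\}}$.
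This lowers her valuation, so her utility does not rise.
Exchanging $x_{i,t}$ and $g_{i,t}$ between $i$ and $k$ in $A'$, for every $t$, gives a core allocation with the same levels.
Hence (C3) and the balanced levels are preserved, and $i$ still has a deficit.
For $D_k=\{g_{i,1},\dots,g_{i,q}\}$, we have $v_k'(G\setminus D_k)=|A_k'|\gtrsim\ell_i$.
So $k$ is now tied.

\paragraph{Step 3: A tied agent $k$ has a surplus.}
Let $i$ and $D_k$ be as in the definition.
Both $|A_k\cap D_k|$ and $u_k-\ell_i$ are large.
So we can choose a large $q$, at most half the number of spare pairs of $i$, and sets $Y_k\subseteq B\subseteq A_k$ with
\[
Y_k\subseteq D_k,\qquad |Y_k|=2nq,\qquad |B\setminus Y_k|=\ell_i+q .
\]
Agent $k$ reports $\app{B}$ and receives $B$.
Let $r$ be the rank function for the other core valuations.
While some $z\in B\setminus Y_k$ is not spanned in $r$ by $G\setminus B$, she replaces $z$ by a fresh good.
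By Lemma~\ref{lem:stay}, (F3), and Lemma~\ref{lem:split}, each replacement raises the maximum total.
So she continues to receive $B$.

At the end, put $\Phi_k=B\setminus Y_k$, and let $\Phi$ still denote the union of the old blocks.
In $r$, the set $G\setminus B$ spans $\Phi_k$.
Also $G\setminus(\Phi\cup B)$ spans $\Phi$, by (C3) and (F3).
Hence $\Phi\cup\Phi_k$ is dispensable for the core valuations of $H-k$.

Agent $i$ misses the coloops $Y_k$, so $\sigma_i\ge2nq$.
Lemma~\ref{lem:host} gives $\ell_i-u_i\gtrsim2q$.
She now makes three changes to her report.
She removes $q$ spare pairs from $c_i$, and we let $X_k$ contain one good from each.
She deletes $\Phi_k$ from the support of $c_i$.
Finally, she adds the summand $s_k=\app{\Phi_k\cup X_k}_q$.
Her utility rises by at most $q$, by Lemma~\ref{lem:moves}(b).

We make $k$ a stage 1 satellite of $i$, with $q_k=q$.
By (F4), $\ell_i$ is unchanged, and the new function $\rho$ is the restriction of the old one to $H-k$.
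Conditions (C1)--(C4) hold.
By Lemma~\ref{lem:mono} with $B=\emptyset$ and $d=0$, no balanced level in $H-k$ decreases by a large amount.
Agent $i$ still has a deficit.

\paragraph{Step 4: A stage 1 satellite $k$ has a large leak.}
Let $i=h(k)$.
Here $m_k=|\Phi_k|+q_k$, so $i$ holds $X_k$ and $k$ holds $\Phi_k$ by Lemma~\ref{lem:split}.
Thus $\lambda_k=|A_k\cap Y_k|\le q_k+|Y_k|$, and $d=\min\{\lambda_k,q_k\}$ is large.
Choose distinct goods $y_1,\dots,y_d\in A_k\cap Y_k$ and $z_1,\dots,z_d\in X_k$.

Agent $k$ reports $\app{\Phi_k}+\sum_{t=1}^d\app{y_t,z_t}_1$ and receives $|\Phi_k|+d$ goods.
If $f$ of them lie in $Y_k$, then at most $q_k-d+f$ goods of $\Phi_k\cup X_k$ are left for $i$.
So the leak is at least $d$, and $i$ has a deficit by Lemma~\ref{lem:host}.

Agent $i$ now lowers $s_k$ to $\app{\Phi_k}_{q_k}$, which preserves her deficit.
The core is unchanged, and $k$ is in stage 2.

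\paragraph{Step 5: A stage 2 satellite $k$ has a large leak.}
Let $i=h(k)$.
By Lemma~\ref{lem:split}, $k$ uses each of her pairs on its good in $X_k$, and she holds $|\Phi_k|-q_k+\lambda_k$ goods of $\Phi_k$.
She reports $\app{\Phi_k}$ and receives at least that many.
The leak remains large, so $e_i=\ell_i-u_i$ is large by Lemma~\ref{lem:host}.

Agent $i$ now raises $s_k$ to $\app{\Phi_k}$, so that $k$ is attached.
Let $A_i'$ be her new bundle and $e_i'=\ell_i-|A_i'|$.
Lemma~\ref{lem:host} gives $e_i'\gtrsim0$ and $|A_i'\cap\Phi_k|-q_k\approx e_i'$.
Hence her previous valuation assigns $A_i'$ a value $\gtrsim\ell_i-2e_i'$.
Strategyproofness yields $e_i\lesssim2e_i'$, so $i$ still has a deficit.
The core is again unchanged.

\medskip
Each step lowers the total weight.
This completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
None of the three main axioms can be dropped.
Without PO, a rule may allocate nothing.
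Without EF1, one may use Nash welfare with unequal weights \citep{ST23}.
Without strategyproofness, one may modify PE to return $(3t,t)$ whenever agent~$1$ approves $4t$ goods, agent~$2$ approves $2t$ of them, and nobody else values anything.
Example~\ref{ex:parity} shows that the domain cannot be reduced to binary additive valuations.
The additive constant is needed as well, as we prove in Appendix~\ref{app:constant}.

\begin{proposition}
\label{prop:constant}
For every $n\ge2$, there is a strategyproof, PO, EF1, and IUG rule for matroid-rank valuations that does not always return an MNW allocation.
\end{proposition}

\section{Exact Characterization for Two Agents}
\label{sec:two}

With two agents, there is no third party to absorb a discrepancy.
We then obtain an exact result, which holds for each fixed set of goods and does not need IUG.

\begin{theorem}
\label{thm:two}
Let $n=2$, and consider a strategyproof, PO, and EF1 rule for matroid-rank valuations.
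The rule returns an MNW allocation whenever the maximum total is at least four.
If it is EFX, then it always returns an MNW allocation.
\end{theorem}

\begin{proof}
Suppose that the output is not MNW, and let $m$ be the maximum total.
By (F2), we can name the agents $a$ and $b$ so that $u_a\ge u_b+2$ and some allocation has utilities $(u_a-1,u_b+1)$.
Let $C$ be the bundle of $b$ in that allocation.

If $b$ reports $\app{C}$, she receives at most $u_b$ goods, and the maximum total is still $m$.
So $a$ receives a bundle $B$ with $|B|\ge u_a$, and $b$ receives $m-|B|$ goods of $C\setminus B$.
By maximality, $|C\setminus B|=m-|B|\le u_b<|C|$.
Thus $B\cap C\ne\emptyset$ and $|B|\ge|C\setminus B|+2$.
Agent $a$ also receives $B$ by reporting $\app{B}$.
Lemma~\ref{lem:duel} now forces $C\subseteq B$ and $m=|B|\le3$, which proves the first statement.

In the remaining case, $u_b=0$ and $u_a\ge2$.
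Agent $b$ values some good, which by PO belongs to $a$.
Removing any other good from $a$'s bundle leaves $b$ envious, so the output is not EFX.
\end{proof}

For two agents with binary additive valuations, \citet{BST26} derive MNW from six axioms.
Three of them are EF1, strategyproofness, and resource-monotonicity.
The others are \emph{neutrality} (relabeling the goods does not change the utilities), \emph{non-redundancy} (agents receive only goods that they value), and \emph{minimal completeness} (exactly the valued goods are allocated).
They ask whether the result extends to more agents.
It does not, as we prove in Appendix~\ref{app:three}.

\begin{proposition}
\label{prop:three}
For three agents with binary additive valuations, there is a rule that satisfies these six axioms but does not always return an MNW allocation.
\end{proposition}

\section{Conclusion and Future Work}

We have shown that under matroid-rank valuations, strategyproofness, PO, EF1, and independence of unvalued goods determine every agent's utility up to a constant.
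Any influence that the labels of the goods or the bossiness of the agents may have is therefore bounded.
EF1 enters the proof only in Lemmas~\ref{lem:duel} and~\ref{lem:host}.
Replacing it by envy-freeness up to any fixed number of goods changes only the constants in those lemmas, so Theorem~\ref{thm:main} holds for these weaker notions too.

Our argument does not give an explicit value of $c(n)$.
It would be interesting to know how fast the optimal constant grows, or whether it grows at all.
We also do not know whether IUG can be dropped for three or more agents.
Finally, our approach relies on strategyproofness, so it does not characterize MNW for general additive valuations.

\appendix
\section*{APPENDIX}

Both constructions modify PE on a few profiles.
We use three properties of PE.
First, no feasible transfer moves a unit of utility from $j$ to $i$ when $u_j\ge u_i+2$, or when $u_j=u_i+1$ and $i$ precedes $j$.
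Second, the first agent in the order has positive utility whenever she values some good.
Third, PE is strategyproof however it chooses among allocations with the optimal utility vector.
Indeed, if such an allocation gives $A_i$ to $i$, then it remains optimal when she reports $\app{A_i}$, so she can obtain $A_i$ under any version of PE.

\section{Proof of Proposition~\ref{prop:constant}}
\label{app:constant}

We adapt the example that \citet{BST26} use to show that neutrality is needed.
Fix two goods $a$ and $b$, and use PE with the order $1,\dots,n$, except as follows.
Suppose that agents $3,\dots,n$ value nothing and $v_1=\app{\{b\}}+\app{K}_1$ with $a\in K$.
If $v_2=\app{\{b\}}$, call the profile \emph{exceptional} and give $\{a,b\}$ to agent~$1$.
Otherwise, choose a PE allocation in which agent~$2$ does not receive $b$.

Such a choice exists.
If agent~$2$ holds $b$, then $u_1\le1$, and the first property above forces $u_1=u_2=1$.
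Agent~$2$ values another good, so we may give her that good and give agent~$1$ only $b$.

The rule is PO, EF1, and IUG.
At an exceptional profile, it yields $(2,0)$, whereas MNW yields $(1,1)$.

It remains to check strategyproofness.
At an exceptional profile, agent~$2$ cannot obtain $b$ by any report, and every other agent has her highest possible utility.
At the other profiles, the only new opportunity is for agent~$1$ to obtain $\{a,b\}$ when $v_2=\app{\{b\}}$ and the others value nothing.
If $v_1(\{a,b\})\le1$, she does not gain, by the second property.
If $v_1(\{a,b\})=2$ and the true profile is not exceptional, then $v_1(G-b)\ge2$, and PO already gives her two goods.\qed

\section{Proof of Proposition~\ref{prop:three}}
\label{app:three}

Let $P_i$ be the set of goods that agent $i$ approves.
We start from PE with the order $1,3,2$, which satisfies all six axioms \citep{HPPS20,ST22}.

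Call $(P_1,P_3)$ \emph{eligible} if $P_1\setminus P_3$ is a single good $a$, $P_1\cap P_3\neq\emptyset$, and either $|P_3|=2$, or $|P_3|\ge3$ and $|P_1\cap P_3|=1$.
Put $Q=P_3$ in the first case and $Q=P_1\cap P_3$ in the second.
A profile is \emph{exceptional} if $(P_1,P_3)$ is eligible and $\emptyset\ne P_2\subseteq Q$.

At an exceptional profile, give agent~$1$ the good $a$ and one good of $P_1\cap P_3$, and give agent~$3$ the rest of $P_3$.
With $k=|P_3|-1$, the utilities are $(2,0,k)$, whereas MNW yields $(1,1,k)$.
At any other profile with $(P_1,P_3)$ eligible, choose a PE allocation that gives agent~$2$ no good of $Q$.
Elsewhere, use PE.

To see that this choice exists, suppose that agent~$2$ holds $b\in Q$.
Then agent~$3$ in the first case, or agent~$1$ in the second, approves $b$ and holds at most one good.
Hence $u_2=1$.
Take $z\in P_2\setminus Q$, and exchange $b$ for $z$ with the holder of $z$.
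This fails only if $z=a$, $|P_3|=2$, and $b\notin P_1$.
In that case, agent~$3$ holds the other good $b'$ of $P_3$, and $b'\in P_1$.
We then give $b'$, $a$, and $b$ to agents $1$, $2$, and $3$, respectively.

The rule is neutral, non-redundant, and minimally complete.
At an exceptional profile, each agent approves at most one good in each other bundle, so the rule is EF1.

\paragraph{Strategyproofness.}
At an exceptional profile, agent~$2$ cannot obtain a good of $Q$ by any report.
A report that creates an exceptional profile gives her nothing.
Agents $1$ and $3$ always receive at least their PE utilities, so we need only consider reports by them that create an exceptional profile.

If agent~$3$ does so with $|P_3|\ge3$, her bundle is one that PE could give her.
If she does so with $|P_3|=2$, she receives one good.
Suppose that she truly approves this good but receives nothing when truthful.
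Its holder is then agent~$2$, or agent~$1$ with at least two goods, or agent~$1$ with one good.
In the last case, agent~$1$ can take another good of $P_1$ from agent~$2$.
Each case contradicts the first property of PE.

If agent~$1$ does so, she receives some bundle $\{a,b\}$.
By the second property, she can gain only if she approves both goods.
Then one of three things holds.
Her true profile is exceptional, or she approves two goods outside $P_3$, or $|P_3|\ge3$, $P_2=\{b\}$, and she approves a second good of $P_3$.
In each case she receives at least two goods when truthful.
In the last case, this is because the outcome $(1,1,k)$ with $k\ge2$ would allow a transfer from agent~$3$ to her.

\paragraph{Resource-monotonicity.}
Suppose that a good $g$ is added.
The claim is clear if both profiles are exceptional or if neither is.
So assume that exactly one is, which implies that $g$ is valued.

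First let the smaller profile be exceptional, with utilities $(2,0,k)$.
In the larger profile, PE yields at least $(1,1,k)$ and has total $k+3$.
It therefore yields $(2,1,k)$ if this vector is feasible.
Feasibility is clear if agent $1$ or $2$ approves $g$.
Otherwise, since the larger profile is not exceptional, the smaller one has $|P_3|=2$ and distinct goods $b\in P_1\cap P_3$ and $c\in P_2$.
The allocation $(\{a,b\},\{c\},\{g\})$ shows feasibility.

Now let the larger profile be exceptional, with utilities $(2,0,k)$.
In the smaller profile, PE yields at most $(1,1,k)$, so it suffices to show that $u_2=0$ there.
Otherwise the utilities are $(1,1,k-1)$, as agent~$1$ still values a good.
If $k=1$, then agent~$2$ holds a good that agent~$3$ approves while agent~$3$ has nothing, which contradicts the first property.
If $k\ge2$, the larger profile has $P_1=\{a,b\}$ and $P_2=\{b\}$.
Since $u_1=u_2=1$, we have $g\notin\{a,b\}$.
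Then the smaller profile is exceptional as well, a contradiction.\qed

\end{document}
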